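\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\eps{\epsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Dimension growth, property A, and Hilbert compression]
{Dimension growth, property A, and Hilbert compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the dimension growth of a metric space with property A in terms of its embeddings into Hilbert space.
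One consequence is that $\Z^k$, with the $\ell^1$ distance, can be colored with $O(r^2\log^2 (2k+1))$ colors so that the monochromatic $r$-connected sets are uniformly bounded.
This gives a negative answer to a question of Dranishnikov and Sapir.
For graphs of bounded degree with positive Hilbert compression exponent, property A turns out to be equivalent to polynomial dimension growth.
In particular, $\Z\wr(\Z\wr\Z)$ and the free solvable groups have polynomial dimension growth, and Thompson's group $F$ has property A exactly when its dimension growth is at most quadratic.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dimension growth, property A, and Hilbert compression are three tools for studying spaces whose asymptotic dimension may be infinite.
Property A, due to Yu \cite{Yu}, is a metric form of amenability.
Hilbert compression, due to Guentner and Kaminker \cite{GK}, measures the quality of embeddings into Hilbert space.
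Dimension growth goes back to Gromov \cite{Gromov} and records the dimension that a space shows at each scale.
Namely, $\dim(X,r)$ is the least $n$ for which $X$ can be colored with $n+1$ colors so that the monochromatic chains with steps at most $r$ have uniformly bounded diameter.

Dranishnikov and Sapir \cite{DS} studied this function for groups.
They obtained exponential lower bounds for Thompson's group $F$ and for the solvable group $\Z\wr(\Z\wr\Z)$, provided that the diameters of the chains obey a suitable exponential control.
To remove the control they were led to the lattice $\Z^k$ with the $\ell^1$ distance. They asked whether there exist $r>1$ and $a>0$ such that $\dim(\Z^k,r)\ge k^a$ for all $k$.
A positive answer would give both groups exponential dimension growth.
We show that the answer is negative.

\begin{theorem}\label{thm:lattice}
There is an absolute constant $C$ such that, for all $k\ge 1$ and $r\ge 1$,
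\[
 \dim(\Z^k,r)\le C\,r^2\log^2(2k+1).
\]
\end{theorem}

To our knowledge, no bound of the form $k^{o(1)}$ was available for any fixed $r\ge2$.
\\

Theorem~\ref{thm:lattice} comes from an estimate for general spaces.
Dranishnikov \cite{Dranishnikov} proved that polynomial dimension growth implies property A, and Ozawa \cite{Ozawa} proved that subexponential dimension growth is enough.
Whether property A in turn forces subexponential dimension growth is an open problem, see \cite{Oppenheim} for related work.
Our next two results give the converse as soon as the space has a modest embedding into Hilbert space.
They require no quantitative form of property A.

\begin{theorem}\label{thm:poly}
Let $X$ be a connected graph of bounded degree whose Hilbert compression exponent is greater than $\alpha>0$.
Then $X$ has property A if and only if $\dim(X,r)=O(r^{3/(2\alpha)})$.
\end{theorem}

\begin{theorem}\label{thm:subexp}
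Let $X$ be a connected graph of bounded degree and let $\beta>4$.
Assume that there is a Lipschitz map $\varphi$ from $X$ to a Hilbert space with
$\|\varphi(x)-\varphi(y)\|\ge(\log d(x,y))^\beta$ whenever $d(x,y)$ is large.
Then $X$ has property A if and only if its dimension growth is subexponential.
\end{theorem}

Both statements are deduced in Section~\ref{sec:groups} from the explicit bound of Theorem~\ref{thm:general}.
We are not able to remove the embedding assumption altogether, see Question~\ref{q:converse}.
For the two groups considered by Dranishnikov and Sapir we obtain the following.

\begin{corollary}\label{cor:groups}
\begin{enumerate}[(i)]
\item The dimension growth of $\Z\wr(\Z\wr\Z)$ is $O(r^{6+\eps})$, for every $\eps>0$.
\item Every finitely generated subgroup of an iterated wreath product of finitely generated abelian groups, bracketed in any way, has polynomial dimension growth. This includes the free solvable groups of finite rank.
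\item Thompson's group $F$ has property A if and only if $\dim(F,r)=O(r^2)$.
\end{enumerate}
\end{corollary}

A Borel version of dimension growth has recently been developed by Greb\'ik, Marks, Rozho\v{n}, and Shinko \cite{GMRS}, who state conjectures relating Borel amenability, subexponential Borel dimension growth, and hyperfiniteness.
Our colorings are obtained by compactness, and we do not claim that they can be made Borel.
\\

Our starting point is the proof by Le Donne and Rajala \cite{LDR} that the Assouad dimension bounds the Nagata dimension.
They cut the space along annuli, chosen by averaging over many concentric ones.
Each cut lowers the exponent in a local count of what is left, and once the exponent is negative nothing is left.
What they count is the number of small balls needed to cover the remainder inside a ball as large as the pieces.
In our setting the pieces supplied by property A are of uncontrolled size, so this count is of no use.

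We count instead certain sparse finite sets, which we call constellations and which are present in every long chain.
The embedding into Hilbert space provides random cuts that act almost independently on the points of a constellation.
Each cut then lowers the exponential growth rate of the number of surviving constellations by a definite amount.
When the rate is negative, what is left has bounded components, and we dispose of it by averaging over concentric annuli.
This procedure halves the number of partitions in use at a small cost.
As in the results of \cite{LDR} on tangents, an a priori finite bound, however poor, is thereby improved to an explicit one.

Several ingredients are borrowed from elsewhere.
Repeated halving with summable errors is standard in discrepancy theory \cite{Matousek}.
The Local Lemma was used to construct bounded partitions by Krauthgamer and Lee \cite{KL} and by Bernshteyn and Yu \cite{BY}.
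Constellations are a variant of the embedded binary trees of percolation theory, see \cite{Rath}.
Gaussian kernels were used in connection with property A in \cite{GK}.
\\

Section~\ref{sec:preli} collects the definitions, two consequences of property A, and the probabilistic tools.
Section~\ref{sec:halving} contains the halving procedure and the general bound, Theorem~\ref{thm:general}.
In Section~\ref{sec:groups} we deduce Theorems~\ref{thm:poly} and~\ref{thm:subexp} and Corollary~\ref{cor:groups}.
Theorem~\ref{thm:lattice} is proved in Section~\ref{sec:lattice}.

\section{Preliminaries}\label{sec:preli}

Balls are closed and logarithms are natural.
For $\gamma\ge1$, we say that a metric space $X$ has \emph{growth rate at most} $\gamma$ if
\begin{equation}\label{eq:growth}
 |B(x,t)|\le e^{\gamma t},\qquad\text{for all }x\in X\text{ and }t\ge1.
\end{equation}
Such a space is countable.
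A connected graph with degrees at most $\Delta$, where $\Delta\ge2$, has growth rate at most $\log(\Delta+1)$.
Finitely generated groups carry a word metric, and wreath products are restricted.

\subsection{Dimension growth and systems of partitions}

An \emph{$r$-chain} is a finite sequence of points in which consecutive terms are at distance at most $r$.
Two points of a set $Y$ lie in the same \emph{$r$-component} of $Y$ if they are joined by an $r$-chain in $Y$.
A family of sets is \emph{uniformly bounded} if their diameters have a common finite bound.

\begin{definition}[Dimension growth]
We denote by $\dim(X,r)$ the least $n$ such that $X$ is a union of $n+1$ sets, each having uniformly bounded $r$-components.
The function $r\mapsto\dim(X,r)$ is the \emph{dimension growth} of $X$.
It is \emph{subexponential} if $r^{-1}\log(1+\dim(X,r))\to0$ as $r\to\infty$.
\end{definition}

It will be more convenient to work with partitions than with colorings.
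A partition \emph{cuts} a set if the set is not contained in one of its pieces.

\begin{definition}[System of partitions]
An \emph{$(N,\eps)$-system at scale $r$} is a list $\mathcal P_1,\dots,\mathcal P_N$ of uniformly bounded partitions of $X$ such that every ball $B(x,r)$ is cut by $\mathcal P_j$ for at most $\eps N$ indices $j$.
\end{definition}

\begin{lemma}\label{lma:color}
If $X$ has an $(N,\eps)$-system at scale $r$ with $\eps<1$, then $\dim(X,r)<N$.
\end{lemma}

\begin{proof}
Color $x$ with the first $j$ such that $\mathcal P_j$ does not cut $B(x,r)$.
Two points of color $j$ at distance at most $r$ lie in the same piece of $\mathcal P_j$.
Hence so does every $r$-component of that color.
\end{proof}

\subsection{Property A and embeddings into Hilbert space}

For spaces satisfying \eqref{eq:growth}, the following definition is equivalent to that of Yu, see \cite{HR}.

\begin{definition}[Property A]\label{def:A}
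The space $X$ has \emph{property A} if, for all $r,\eps>0$, there are $R>0$ and probability measures $f_x$ supported in $B(x,R)$, for $x\in X$, such that $\|f_x-f_y\|_1\le\eps$ whenever $d(x,y)\le r$.
\end{definition}

A finitely generated amenable group has property A, as one sees by translating the uniform measure on a F\o lner set.
We shall also use the theorem of Ozawa \cite{Ozawa}: if, for each $\lambda$,the space $X$ has a uniformly bounded cover with Lebesgue number at least $\lambda$ and multiplicity $e^{o(\lambda)}$, then $X$ has property A.
The $\lambda$-neighborhoods of the monochromatic $2\lambda$-components of an optimal coloring form a cover with Lebesgue number at least $\lambda$ and multiplicity at most $\dim(X,2\lambda)+1$. Therefore
\begin{equation}\label{eq:Ozawa}
 \text{subexponential dimension growth implies property A.}\end{equation}

The \emph{Hilbert compression exponent} of $X$ is the supremum of those $\alpha$ for which there are a Lipschitz map $\varphi$ from $X$ to a Hilbert space and a constant $A>0$ with $\|\varphi(x)-\varphi(y)\|\ge A^{-1}d(x,y)^\alpha-A$ for all $x,y$.
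For an arbitrary map $\varphi$ from $X$ to a real Hilbert space we set
\begin{equation}\label{eq:T}
 \tau(u):=\sup\{d(x,y)\,:\,\|\varphi(x)-\varphi(y)\|\le u\},
 \qquad
 T(\sigma):=\sum_{m=1}^\infty 2^{-m}\,\tau(2\sigma\sqrt m).
\end{equation}

Property A enters our proofs only through the next two lemmas.
The first gives a system of partitions with no control on its length. It uses the min-wise sampling of \cite{Broder}.

\begin{lemma}\label{lma:start}
Let $X$ satisfy \eqref{eq:growth} and have property A, and let $r\ge1$.
Then $X$ has an $(N,\frac12)$-system at scale $r$ for every sufficiently large $N$.
\end{lemma}

\begin{proof}
Let $b:=e^{\gamma r}$. Take $R\ge1$ and $f_x$ from Definition~\ref{def:A} with $\eps=1/(8b)$.
Fix an integer $M\ge16be^{\gamma R}$ and put
\[
 A_x:=\{(z,t)\in X\times\{1,\dots,M\}\,:\,t\le\lceil Mf_x(z)\rceil\}.
\]
Then $|A_x|\ge M$, and for $d(x,y)\le r$ we have
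\[
 |A_x\triangle A_y|\le M\|f_x-f_y\|_1+2e^{\gamma R}\le M/(4b).
\]
So, if $U_x$ and $I_x$ are the union and the intersection of the sets $A_y$ with $y\in B(x,r)$, then $|U_x\setminus I_x|\le M/4\le|U_x|/4$.

By \eqref{eq:growth} and greedy coloring, there is a map $c\colon X\to\{1,\dots,q\}$, with $q$ finite, that takes different values at distinct points within distance $2R+2r$.
Label $(z,t)$ by $(c(z),t)$. The labels are distinct on each $U_x$.
Given a linear order of the $qM$ labels, let each $x$ select the element of $A_x$ with the least label, and group together the points that select the same element.
This is a partition with pieces of diameter at most $2R$.
It does not cut $B(x,r)$ if the first element of $U_x$ lies in $I_x$, which happens for at least three quarters of the orders.

We have thus found an $(N_1,\frac14)$-system, where $N_1=(qM)!$.
For $N\ge N_1$, repeat this list periodically and keep the first $N$ terms.
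Each ball is then cut at most $(N+N_1)/4\le N/2$ times.
\end{proof}

The second lemma provides a Gaussian kernel of finite range.

\begin{lemma}\label{lma:vectors}
Let $X$ have property A, and let $\varphi$ be a map from $X$ to a real Hilbert space with $\|\varphi(x)-\varphi(y)\|\le w$ whenever $d(x,y)\le r$.
Let $\sigma>0$ and $\delta>\sqrt2\,w/\sigma$.
Then there are $R>0$ and unit vectors $v_x$, for $x\in X$, in a real Hilbert space such that
\begin{enumerate}[(i)]
\item $\|v_x-v_y\|\le\delta$ if $d(x,y)\le r$;
\item $0\le\langle v_x,v_y\rangle\le\exp(-\|\varphi(x)-\varphi(y)\|^2/\sigma^2)$ for all $x,y$;
\item $\langle v_x,v_y\rangle=0$ if $d(x,y)>2R$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Gaussian kernel on a Hilbert space is positive definite. Hence there are unit vectors $\Phi_x$ with
$\langle\Phi_x,\Phi_y\rangle=\exp(-\|\varphi(x)-\varphi(y)\|^2/\sigma^2)$.
They satisfy $\|\Phi_x-\Phi_y\|\le\sqrt2\,w/\sigma$ if $d(x,y)\le r$.
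Take $R$ and $f_x$ from Definition~\ref{def:A} with $\eps=(\delta-\sqrt2\,w/\sigma)^2$, and set $v_x:=\Phi_x\otimes\sqrt{f_x}$.
Properties (ii) and (iii) are immediate. For (i), use
\[
 \|v_x-v_y\|\le\|\Phi_x-\Phi_y\|+\|\sqrt{f_x}-\sqrt{f_y}\|_2
 \qquad\text{and}\qquad
 \|\sqrt{f_x}-\sqrt{f_y}\|_2^2\le\|f_x-f_y\|_1.\qedhere
\]
\end{proof}

\subsection{Probabilistic tools}

We need two facts about Gaussian variables, see \cite[Section 2.5 and Theorem 5.6]{BLM}.
If $G_1,\dots,G_b$ are centered Gaussian variables with variances at most $\delta^2$, then
\begin{equation}\label{eq:max}
 \E\max_i G_i\le\delta\sqrt{2\log b}.
\end{equation}
If $g$ is a standard Gaussian vector in a Euclidean space and $S$ is a $\Lambda$-Lipschitz function, then, for $t>0$,
\begin{equation}\label{eq:conc}
 \P\big(S(g)\ge\E S(g)+t\big)\le\exp\big(-t^2/(2\Lambda^2)\big).
\end{equation}

We also need the Lov\'asz Local Lemma \cite[Chapter 5]{AS}.
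Consider finitely many events, each of probability at most $p$, and each independent of the $\sigma$-algebra generated by all but at most $b$ of the events.
If $ep(b+1)\le1$, then with positive probability none of them occurs.

\section{Halving a system of partitions}\label{sec:halving}

Throughout this section $X$ has property A and growth rate at most $\gamma$, and $r\ge1$.
We fix a map $\varphi$ from $X$ to a real Hilbert space and a number $w>0$ such that
\begin{equation}\label{eq:w}
 \|\varphi(x)-\varphi(y)\|\le w,\qquad\text{whenever }d(x,y)\le r.
\end{equation}
The functions $\tau$ and $T$ are those of \eqref{eq:T}. Here is the general bound.

\begin{theorem}\label{thm:general}
Let $\eta_0,\eta_1,\dots$ be positive numbers with $\sum_i\eta_i<\frac1{14}$, and set $\sigma_i:=5w\sqrt{\gamma r}\,\eta_i^{-2}$.
If $N$ is an integer such that
\begin{equation}\label{eq:general}
 2^iN\eta_i^4>256\,\gamma\Big(T(\sigma_i)+\frac{12r}{\eta_i}\Big),\qquad\text{for all }i\ge0,
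\end{equation}
then $\dim(X,r)<N$.
\end{theorem}

We shall obtain it by iterating the following proposition.

\begin{proposition}\label{prop:halving}
Let $\eta\in(0,1)$ and $\sigma:=5w\sqrt{\gamma r}\,\eta^{-2}$, and let $N$ be an integer with
\begin{equation}\label{eq:N}
 N\eta^4>256\,\gamma\Big(T(\sigma)+\frac{12r}{\eta}\Big).
\end{equation}
If $X$ has a $(2N,\eps)$-system at scale $r$, then it has an $(N,\eps+7\eta)$-system at scale $r$.
\end{proposition}

Until the proposition is proved, $\eta$, $\sigma$, and $N$ are as in its statement. We put
\[
 s:=\frac{10r}{\eta},\qquad D_m:=\tau(2\sigma\sqrt m)+2r,\qquad
 \ell:=\sum_{m=1}^\infty2^{-m}(D_m+s).
\]
Then $1\le\ell\le T(\sigma)+12r/\eta$, so that \eqref{eq:N} gives
\begin{equation}\label{eq:Nell}
 N\eta^4>256\,\gamma\ell .
\end{equation}
In particular all the numbers $D_m$ are finite.

\subsection{Constellations}

\begin{definition}[Constellation]
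The only \emph{$0$-constellation rooted at} $x$ is $\{x\}$.
For $n\ge1$, an \emph{$n$-constellation rooted at} $x$ is a union $W'\cup W''$, where $W'$ is an $(n-1)$-constellation rooted at $x$, the set $W''$ is an $(n-1)$-constellation rooted at some point $z$, and
\[
 \dist(z,W')\le D_n+s,\qquad \dist(W',W'')>D_n.
\]
\end{definition}

The large separations are demanded only of large blocks. For this reason the cost per point of specifying a constellation does not depend on its size.
Define $\ell_0:=0$ and $\ell_n:=2\ell_{n-1}+D_n+s$, so that $\ell_n\le2^n\ell$.

\begin{lemma}\label{lma:constellations}
Let $n\ge0$ and $x\in X$.
\begin{enumerate}[(i)]
\item An $n$-constellation $W$ rooted at $x$ has $2^n$ points and is contained in $B(x,\ell_n)$.
For each $y\in W$, the set $W\setminus\{y\}$ is a union of sets $W_1,\dots,W_n$ with $|W_m|=2^{m-1}$ and $\dist(y,W_m)>D_m$.
\item There are at most $\exp(2^{n+1}\gamma\ell)$ $n$-constellations rooted at $x$.
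\item Every $s$-chain from $x$ to a point outside $B(x,\ell_n)$ contains an $n$-constellation rooted at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claim (i) follows by induction from the definition.

For (ii), let $c_n$ be the supremum, over all roots, of the number of $n$-constellations.
Choosing in turn $W'$, $z$, and $W''$ gives
$c_n\le c_{n-1}^2\,2^{n-1}e^{\gamma(D_n+s)}$. Since $c_0=1$, we get
\[
 2^{-n}\log c_n\le\sum_{m=1}^n2^{-m}\big((m-1)\log2+\gamma(D_m+s)\big)\le\log2+\gamma\ell\le2\gamma\ell.
\]

We prove (iii) by induction, the case $n=0$ being trivial.
Let $y_0=x,y_1,\dots,y_t$ be an $s$-chain with $d(x,y_t)>\ell_n$.
It contains an $(n-1)$-constellation $W'$ rooted at $x$, and $W'\subset B(x,\ell_{n-1})$.
Let $i$ be the last index with $\dist(y_i,W')\le D_n$.
We have $i<t$, because $\dist(y_t,W')>\ell_n-\ell_{n-1}\ge D_n$.
The point $z:=y_{i+1}$ satisfies $\dist(z,W')\le D_n+s$, and therefore
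\[
 d(z,y_t)>\ell_n-(\ell_{n-1}+D_n+s)=\ell_{n-1}.
\]
So the chain $y_{i+1},\dots,y_t$ contains an $(n-1)$-constellation $W''$ rooted at $z$.
By the choice of $i$ we have $\dist(W',W'')>D_n$.
\end{proof}

\subsection{Random cuts}

We now merge the partitions of a $(2N,\eps)$-system in pairs. The result is as good as the original system outside an exceptional set with bounded components.

\begin{lemma}\label{lma:random}
Suppose that $X$ has a $(2N,\eps)$-system at scale $r$.
Then there are uniformly bounded partitions $\mathcal Q_1,\dots,\mathcal Q_N$ of $X$ such that the set
\[
 Y:=\{x\in X\,:\,B(x,r)\text{ is cut by }\mathcal Q_j\text{ for more than }(\eps+5\eta)N\text{ indices }j\}
\]
has uniformly bounded $s$-components.
\end{lemma}

\begin{proof}
Write the given system as $\mathcal P_1^+,\mathcal P_1^-,\dots,\mathcal P_N^+,\mathcal P_N^-$.
Let $a_j^\pm(x)$ be $1$ if $\mathcal P_j^\pm$ cuts $B(x,r)$, and $0$ otherwise.
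Put
\[
 \delta:=\frac{\eta^2}{2\sqrt{2\gamma r}}.
\]
By the choice of $\sigma$ we have $\delta>\sqrt2\,w/\sigma$, so Lemma~\ref{lma:vectors} provides $R$ and vectors $v_x$.
Let $\xi_1,\dots,\xi_N$ be independent centered Gaussian processes on $X$, each with covariance $\langle v_x,v_y\rangle$.
Let $\mathcal Q_j$ consist of the nonempty sets among
\[
 P\cap\{\xi_j>0\}\quad(P\in\mathcal P_j^+)\qquad\text{and}\qquad P\cap\{\xi_j\le0\}\quad(P\in\mathcal P_j^-).
\]
These partitions are uniformly bounded, and they depend only on the signs of the $\xi_j$.
We shall show that some choice of signs has the required property.

\smallskip
\emph{A Lipschitz majorant.}
Let $\chi(t):=\min\{1,\max\{0,1+t/\eta\}\}$, and define
\[
 U_j^\pm(x):=\chi\Big(\max_{y\in B(x,r)}\pm\xi_j(y)\Big),
\]
\[
 Z_j(x):=(1+a_j^+(x))\,U_j^+(x)+(1+a_j^-(x))\,U_j^-(x)-1.
\]
If the ball $B(x,r)$ meets $\{\xi_j>0\}$ then $U_j^+(x)=1$, and if it meets $\{\xi_j\le0\}$ then $U_j^-(x)=1$.
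Hence $Z_j(x)\ge0$ always.
If $\mathcal Q_j$ cuts the ball, then either the ball meets both of these sets, or it lies in one of them and is cut by the corresponding partition $\mathcal P_j^\pm$.
In each case $Z_j(x)\ge1$. Consequently,
\begin{equation}\label{eq:major}
 x\in Y\quad\Longrightarrow\quad\sum_{j=1}^NZ_j(x)>(\eps+5\eta)N.
\end{equation}

The function $\chi$ is $\eta^{-1}$-Lipschitz, is at most $1$, and vanishes on $(-\infty,-\eta]$.
So, by \eqref{eq:growth}, \eqref{eq:max}, and Lemma~\ref{lma:vectors}(i),
\[
 \E U_j^+(x)\le\P(\xi_j(x)>-\eta)+\frac1\eta\,\E\max_{y\in B(x,r)}(\xi_j(y)-\xi_j(x))
 \le\frac12+\frac\eta2+\frac{\delta\sqrt{2\gamma r}}{\eta}=\frac12+\eta.
\]
The same bound holds for $U_j^-(x)$ by symmetry.
Thus $\E Z_j(x)\le\frac12(a_j^+(x)+a_j^-(x))+4\eta$.
Since $\sum_j(a_j^+(x)+a_j^-(x))\le2\eps N$, we obtain
\begin{equation}\label{eq:mean}
 \E\sum_{j=1}^NZ_j(x)\le(\eps+4\eta)N,\qquad\text{for all }x\in X.
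\end{equation}

\smallskip
\emph{A single constellation.}
Let $W$ be an $n$-constellation. We claim that
\begin{equation}\label{eq:single}
 \P(W\subset Y)\le\exp\big(-2^nN\eta^4/64\big).
\end{equation}
Choose arbitrary points $y(x)\in B(x,r)$, for $x\in W$.
If $d(x,x')>D_m$, then $d(y(x),y(x'))>\tau(2\sigma\sqrt m)$, and so the images of these two points under $\varphi$ are more than $2\sigma\sqrt m$ apart.
By Lemma~\ref{lma:vectors}(ii) and Lemma~\ref{lma:constellations}(i), for each $x\in W$ we have
\[
 \sum_{x'\in W}|\langle v_{y(x)},v_{y(x')}\rangle|\le1+\sum_{m=1}^\infty2^{m-1}e^{-4m}\le2.
\]
Therefore, for any choice of signs,
\begin{equation}\label{eq:signs}
 \Big\|\sum_{x\in W}\pm v_{y(x)}\Big\|^2\le2^{n+1}.
\end{equation}

Let $H$ be the finite-dimensional space spanned by the vectors $v_y$ with $\dist(y,W)\le r$.
At these points we may write $\xi_j(y)=\langle g_j,v_y\rangle$, where $g=(g_1,\dots,g_N)$ is a standard Gaussian vector in $H^N$.
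Consider $S:=\sum_{j=1}^N\sum_{x\in W}Z_j(x)$ as a function of $g$.
If $g_j$ is replaced by $g_j+h_j$, then $Z_j(x)$ changes by at most $4\eta^{-1}\max_{y\in B(x,r)}|\langle h_j,v_y\rangle|$.
Taking $y(x)$ to attain this maximum and using \eqref{eq:signs}, we see that $\sum_{x\in W}Z_j(x)$ changes by at most $4\eta^{-1}2^{(n+1)/2}\|h_j\|$.
By the Cauchy--Schwarz inequality in $j$, the function $S$ is $\Lambda$-Lipschitz with
\[
 \Lambda^2=32\cdot2^nN/\eta^2.
\]
If $W\subset Y$, then \eqref{eq:major} and \eqref{eq:mean} give $S\ge\E S+2^n\eta N$.
Now \eqref{eq:single} follows from \eqref{eq:conc}.

\smallskip
\emph{All constellations at once.}
For $x\in X$, let $E_x$ be the event that $Y$ contains an $n$-constellation rooted at $x$.
By \eqref{eq:single} and Lemma~\ref{lma:constellations}(ii), its probability is at most
\[
 p_n:=\exp\big(2^n(2\gamma\ell-N\eta^4/64)\big).
\]
The event $E_x$ is determined by the signs of the $\xi_j$ on $B(x,\ell_n+r)$.
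Jointly Gaussian families with vanishing cross-covariances are independent.
So, by Lemma~\ref{lma:vectors}(iii), the event $E_x$ is independent of the $\sigma$-algebra generated by all $E_{x'}$ with $d(x,x')>2\ell_n+2r+2R$.
The number of remaining points $x'$ is at most
\[
 b_n:=\exp\big(\gamma(2^{n+1}\ell+2r+2R)\big).
\]
We have
\[
 p_nb_n=\exp\big(2^n(4\gamma\ell-N\eta^4/64)+2\gamma(r+R)\big),
\]
which tends to $0$ as $n\to\infty$, by \eqref{eq:Nell}. Here it does not matter how large $R$ is.
Fix $n$ with $ep_n(b_n+1)\le1$.

By the Local Lemma, any finitely many of the events $E_x$ can be avoided simultaneously.
Each $E_x$ is a clopen subset of the compact space $\{+,-\}^{X\times\{1,\dots,N\}}$ of sign patterns, so some pattern avoids all of them.
For this pattern $Y$ contains no $n$-constellation.
By Lemma~\ref{lma:constellations}(iii), its $s$-components have diameter at most $\ell_n$.
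\end{proof}

\subsection{Annuli around the exceptional set}

It remains to repair the partitions near $Y$.
We enclose each component of $Y$ in a new piece, and we distribute the new boundaries evenly among concentric annuli.
\\

\noindent
\textbf{Proof of Proposition~\ref{prop:halving}.}
Take $\mathcal Q_1,\dots,\mathcal Q_N$ and $Y$ from Lemma~\ref{lma:random}. We may assume that $Y\neq\emptyset$.
Let $L:=\lceil1/\eta\rceil\le2/\eta$, and note that $4rL+2r\le s$.
For $i=1,\dots,L$ and for each $s$-component $C$ of $Y$, set
\[
 C_i:=\{x\,:\,\dist(x,C)\le2ri\},\qquad Y_i:=\{x\,:\,\dist(x,Y)\le2ri\}.
\]
Since balls are finite, $Y_i$ is the union of the sets $C_i$.
Points of distinct components are more than $s$ apart, so points of distinct sets $C_i$, with the same $i$, are more than $2r$ apart.

For $j=1,\dots,N$, let $i(j)\in\{1,\dots,L\}$ be congruent to $j$ modulo $L$.
Define $\mathcal Q_j'$ to consist of all the sets $C_{i(j)}$ together with the nonempty sets $Q\setminus Y_{i(j)}$, for $Q\in\mathcal Q_j$.
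This is a uniformly bounded partition of $X$.

Fix a ball $B=B(x,r)$.
If $B\subset Y_{i(j)}$, then $B$ lies in a single set $C_{i(j)}$ and is not cut by $\mathcal Q_j'$.
In particular, if $x\in Y$, then none of the new partitions cuts $B$.

Suppose that $x\notin Y$.
Among the indices $j$ with $B\cap Y_{i(j)}=\emptyset$, the partition $\mathcal Q_j'$ cuts $B$ exactly when $\mathcal Q_j$ does. This happens at most $(\eps+5\eta)N$ times.
The ball meets both $Y_i$ and its complement only if
\[
 \min_B\dist(\cdot,Y)\le2ri<\max_B\dist(\cdot,Y).
\]
As $B$ has diameter at most $2r$, this holds for at most one $i$, and hence for at most $\lceil N/L\rceil$ indices $j$.
Finally $\lceil N/L\rceil\le\eta N+1\le2\eta N$, by \eqref{eq:Nell}.
In total $B$ is cut at most $(\eps+7\eta)N$ times.
\qed\\

\noindent
\textbf{Proof of Theorem~\ref{thm:general}.}
By Lemma~\ref{lma:start}, the space $X$ has a $(2^mN,\frac12)$-system at scale $r$ for some $m$.
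For $i=m-1,m-2,\dots,0$ in turn, apply Proposition~\ref{prop:halving} with $2^iN$ in place of $N$ and with $\eta=\eta_i$.
This is allowed by \eqref{eq:general}.
We arrive at an $(N,\eps)$-system with $\eps\le\frac12+7\sum_i\eta_i<1$, and Lemma~\ref{lma:color} completes the proof.
\qed

\section{Dimension growth of graphs and groups}\label{sec:groups}

In this section $X$ is a connected graph of bounded degree, so \eqref{eq:growth} holds for some $\gamma$.
The letter $C$ denotes constants that depend neither on $r$ nor on $i$, and that may change from line to line.

\begin{proposition}\label{prop:power}
Let $X$ have property A, and let $0<\alpha\le a\le1$ and $A\ge1$.
Suppose that a map $\varphi$ from $X$ to a Hilbert space satisfies
\[
 A^{-1}d(x,y)^\alpha-A\le\|\varphi(x)-\varphi(y)\|\le A\,d(x,y)^a,\qquad\text{for all }x,y\in X.
\]
Then $\dim(X,r)=O\big(r^{(a+1/2)/\alpha}\big)$.
\end{proposition}

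\begin{proof}
We have $\tau(u)\le(A(u+A))^{1/\alpha}$, and so $T(\sigma)\le C\sigma^{1/\alpha}$ for $\sigma\ge1$.
In \eqref{eq:w} we may take $w=Ar^a$. Then $1\le\sigma_i\le Cr^{a+1/2}\eta_i^{-2}$.
Both $(a+\frac12)/\alpha$ and $2/\alpha$ are at least $1$, so \eqref{eq:general} holds as soon as
\[
 2^iN\eta_i^{4+2/\alpha}>Cr^{(a+1/2)/\alpha},\qquad\text{for all }i\ge0.
\]
Choose $\eta_i:=c\,2^{-i/(4+2/\alpha)}$, with $c>0$ so small that $\sum_i\eta_i<\frac1{14}$.
The left-hand side is then a fixed multiple of $N$, and Theorem~\ref{thm:general} gives the claim.
\end{proof}

\noindent
\textbf{Proof of Theorem~\ref{thm:poly}.}
If $X$ is finite there is nothing to prove. Otherwise its compression exponent is at most $1$, and Proposition~\ref{prop:power} with $a=1$ gives one implication.
The other is \eqref{eq:Ozawa}.
\qed\\

\noindent
\textbf{Proof of Theorem~\ref{thm:subexp}.}
By \eqref{eq:Ozawa}, only the implication starting from property A needs a proof.
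The assumption on $\varphi$ gives $\tau(u)\le C\exp(u^{1/\beta})$, and we may take $w=Cr$.
Put $\kappa:=2/(2\beta-1)$. Young's inequality gives
\[
 (2\sigma\sqrt m)^{1/\beta}\le\tfrac12m\log2+C\sigma^\kappa,
\]
and therefore $T(\sigma)\le C\exp(C\sigma^\kappa)$.

Since $\beta>4$, we have $\kappa<\frac27$. So we can fix $p>1$ with $\frac32\kappa+2p\kappa<1$, that is, with $2p\kappa<1$ and
\[
 \theta:=\frac{3\kappa/2}{1-2p\kappa}<1.
\]
Choose $\eta_i:=c\,(i+1)^{-p}$, with $c>0$ so small that $\sum_i\eta_i<\frac1{14}$.
Then $\sigma_i^\kappa\le Cr^{3\kappa/2}(i+1)^{2p\kappa}$, and a second use of Young's inequality yields
\[
 T(\sigma_i)\le C\,2^{i/2}\exp(Cr^\theta).
\]
Also $\eta_i^{-5}\le C2^{i/2}$. Hence \eqref{eq:general} holds for some $N\le Cr\exp(Cr^\theta)$, and Theorem~\ref{thm:general} shows that the dimension growth is subexponential.
\qed\\

For the applications we recall two known results.
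Li \cite{Li} proved that, if $G$ and $H$ are finitely generated groups with positive Hilbert compression exponent, then the exponent of $G\wr H$ is positive. He also proved that the exponent of $\Z\wr(\Z\wr\Z)$ is at least $\frac14$.
Arzhantseva, Guba, and Sapir \cite{AGS} showed that Thompson's group $F$ has a map $\varphi$ to a Hilbert space such that $\|\varphi(x)-\varphi(y)\|^2$ is bi-Lipschitz equivalent to the word distance $d(x,y)$.
\\

\noindent
\textbf{Proof of Corollary~\ref{cor:groups}.}
An iterated wreath product $G$ of finitely generated abelian groups is solvable, so it has property A.
Its compression exponent is positive by Li's theorem and induction.
By Theorem~\ref{thm:poly} it has polynomial dimension growth.
For $G=\Z\wr(\Z\wr\Z)$ we can use any $\alpha<\frac14$, which proves (i).

Let $H$ be a finitely generated subgroup of $G$.
The inclusion is $\lambda$-Lipschitz for some $\lambda$.
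By left-invariance and the finiteness of balls, subsets of $H$ that are uniformly bounded in $G$ are uniformly bounded in $H$.
Restricting colorings, we get $\dim(H,r)\le\dim(G,\lambda r)$.
The Magnus embedding \cite{Magnus} places the free solvable group $S_{n,m}$ of rank $n$ and derived length $m$ inside $\Z^n\wr S_{n,m-1}$. By induction, $S_{n,m}$ is a subgroup of an iterated wreath product of copies of $\Z^n$.
This proves (ii).

Claim (iii) follows from Proposition~\ref{prop:power} with $a=\alpha=\frac12$, together with \eqref{eq:Ozawa}.
\qed\\

In particular, the dimension growth of $F$ is either at most quadratic or not subexponential. Our argument does not decide which.

The embedding was needed to make the cuts nearly independent on a constellation.
Every graph of bounded degree with property A embeds coarsely into Hilbert space \cite{Yu}, but the function $\tau$ may then grow too fast for $T$ to be finite.
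So the unrestricted converse of Ozawa's theorem remains open.

\begin{question}\label{q:converse}
Does every connected graph of bounded degree with property A have subexponential dimension growth?
\end{question}

\section{Dimension growth of integer lattices}\label{sec:lattice}

The bound of Theorem~\ref{thm:general} depends on the degree only through its logarithm $\gamma$, and it does not depend on the radii in property A.
This is what makes it effective for $\Z^k$ when $k$ is large.
\\

\noindent
\textbf{Proof of Theorem~\ref{thm:lattice}.}
The group $\Z^k$ is amenable, so it has property A. It has growth rate at most $\gamma:=\log(2k+1)$.
Define $\psi\colon\Z\to\ell^2(\Z)$ by $\psi(0):=0$ and $\psi(n)-\psi(n-1):=e_n$, where $(e_n)$ is the standard basis.
The map $\varphi(x):=(\psi(x_1),\dots,\psi(x_k))$ satisfies
\[
 \|\varphi(x)-\varphi(y)\|^2=\|x-y\|_1,\qquad\text{for all }x,y\in\Z^k.
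\]
Hence we may take $w=\sqrt r$ in \eqref{eq:w}, and $\tau(u)\le u^2$. It follows that
\[
 T(\sigma)\le4\sigma^2\sum_{m=1}^\infty m2^{-m}=8\sigma^2.
\]
Set $\eta_i:=2^{-i/8}/200$. Then $\sum_i\eta_i<\frac1{14}$ and $\sigma_i^2=25\gamma r^2\eta_i^{-4}$.
The right-hand side of \eqref{eq:general} is at most
\[
 256\,\gamma\big(200\,\gamma r^2\eta_i^{-4}+12r\eta_i^{-1}\big)\le256\cdot212\,\gamma^2r^2\eta_i^{-4}.
\]
Since $2^i\eta_i^8=200^{-8}$, condition \eqref{eq:general} holds for every integer
$N>256\cdot212\cdot200^8\,\gamma^2r^2$.
Theorem~\ref{thm:general} now gives $\dim(\Z^k,r)\le C\gamma^2r^2$ with an absolute constant $C$.
\qed\\

The factor depending on $r$ in Theorem~\ref{thm:lattice} cannot be made sublinear, as the next example shows.

\begin{example}
Let $m:=\min\{k,\lfloor r\rfloor\}$ and consider $\Z^m\subset\Z^k$.
Points of $\Z^m$ at $\ell^\infty$ distance $1$ are at $\ell^1$ distance at most $r$.
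By the $m$-dimensional Hex theorem \cite{Gale}, whenever a cube in $\Z^m$ is colored with $m$ colors, some monochromatic $\ell^\infty$-connected set joins two opposite faces.
Since the cube can be arbitrarily large,
\[
 \dim(\Z^k,r)\ge\min\{k,\lfloor r\rfloor\}.
\]
\end{example}

For fixed $r$ this lower bound does not grow with $k$, and we do not know whether the logarithm in Theorem~\ref{thm:lattice} is needed.

\begin{question}
Is there an $r$ for which $\dim(\Z^k,r)\to\infty$ as $k\to\infty$?
\end{question}

\end{document}
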